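\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\su}{\subset}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{On the topological types of the sets that satisfy\\ Banach's Fixed Point Theorem}
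\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set $X\su\RR^n$ has the \emph{Banach Fixed Point Property (BFPP)} if each of its contractive self-maps has a fixed point. Elekes proved that such a set is closed if it is open, or if $n=1$ and it is both $F_\sigma$ and $G_\de$. He also constructed non-closed $F_\sigma$ and $G_\de$ examples on the line.

We find the exact form of these results. For every $n$ we characterise the Borel sets $X\su\RR^n$ that some homeomorphism of $\RR^n$ carries onto a set with the BFPP. There are four obstructions, and they are the only ones. Thus the problem is settled for each individual Borel set up to ambient homeomorphism, and not only for Borel classes. We also show that a Lebesgue null subset of $\RR$ with the BFPP is closed, and deduce that the characterisation does not extend to arbitrary sets.
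\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC codes: Primary 54H25, 47H10, 54H05; Secondary 26A16, 28A78.}
\footnotetext{Key Words: contraction, fixed point, Borel set, ambient homeomorphism, Cantor set.}}

\section{Introduction}

Much work has been devoted to recovering completeness from the conclusion of Banach's Fixed Point Theorem; see the survey \cite{Co}. We use the terminology of \cite{El}. Throughout the paper $X$ is nonempty.

\begin{definition}
A metric space $X$ has the \emph{Banach Fixed Point Property (BFPP)} if every map $f:X\to X$ with $\Lip f<1$ has a fixed point.
\end{definition}

The BFPP implies completeness for convex sets, but not for star-shaped ones (Borwein \cite{Bo}; see also Xiang \cite{Xi}). Geschke \cite{Ge} split the line into two sets that admit only constant contractions. Answering questions of Behrends, Elekes located the lowest Borel classes that contain incomplete examples.

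\begin{theorem}[Elekes \cite{El}]\label{elekes}
Let $X\su\RR^n$ have the BFPP. If $X$ is open, or if $n=1$ and $X$ is both $F_\sigma$ and $G_\de$, then $X$ is closed. On the other hand, $\RR$ has a non-closed $F_\sigma$ subset and a non-closed $G_\de$ subset with the BFPP.
\end{theorem}

Balka \cite{Ba} later found $F_\sigma$ and $G_\de$ examples on which all strictly distance-decreasing self-maps are constant.

The classes in Theorem \ref{elekes} are invariant under homeomorphisms of $\RR^n$. Let us call the image of a set under such a homeomorphism a \emph{copy} of the set. The best possible theorem of this kind is then the answer to the following question.

\begin{question}\label{q}
Which Borel subsets of $\RR^n$ have a copy with the BFPP?
\end{question}

It matters here that we keep the Euclidean metric: by a theorem of Florinskij (see \cite[Section 1.2]{Co}), every metric space has a topologically equivalent metric with the BFPP.

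We answer Question \ref{q} in all dimensions. A \emph{tame ball} is a copy of the closed unit ball.

\begin{theorem}\label{main}
A Borel set $X\su\RR^n$ has a copy with the BFPP if and only if the following four conditions hold. For every $n$:
\begin{itemize}
\item[\rm(A)] Every bounded component of $\ov X$ meets $X$, and if $\ov X$ has unbounded components, then at least one of them meets $X$.
\item[\rm(B)] There is no open set $V\ne\emptyset$ such that $V\cap X$ is countable and dense in $V$.
\end{itemize}
For $n=1$:
\begin{itemize}
\item[\rm(C$_1$)] There is no open set $V\ne\emptyset$ such that $V\sm X$ is countable and dense in $V$.
\item[\rm(D$_1$)] Every component of $X$ is closed in $\RR$.
\end{itemize}
For $n\ge2$:
\begin{itemize}
\item[\rm(C)] For every open set $V$, the set $V\sm X$ is empty or uncountable.
\item[\rm(D)] If $V$ is a connected open set and $U\ne V$ is a component of $V\cap\inte X$, then there is a tame ball $T\su V\cap X$ such that $\inte T\su U$ and $T\cap\partial U$ is uncountable.
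\end{itemize}
\end{theorem}

This contains both halves of Theorem \ref{elekes}. A proper open set violates (D) or (D$_1$). The topological part of the proof of \cite[Theorem 2.4]{El} shows that a non-closed subset of $\RR$ which is both $F_\sigma$ and $G_\de$ violates (A) or (D$_1$). In the other direction, \emph{every} Borel set $X$ such that $X$ and $X^c$ are uncountable in all balls satisfies the four conditions.

Section \ref{s:nec} proves necessity, for arbitrary sets. Sufficiency is proved in Section \ref{s:line} for $n=1$ and, by a different method, in Section \ref{s:space} for $n\ge2$. Section \ref{s:ex} gives some consequences.

We write $B(x,r)$ and $B(A,r)$ for open $r$-neighbourhoods, and $M^*$ for the set of points all of whose neighbourhoods meet $M$ in an uncountable set. The distance from the empty set is $\infty$. We put
\[
E=\ov X,\qquad Z=\ov{X^c}=\RR^n\sm\inte X .
\]
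We shall often use that every uncountable Borel set contains a Cantor set \cite[13.6]{Ke}.

\section{When no copy has the fixed point property}\label{s:nec}

The conditions of Theorem \ref{main} are invariant under homeomorphisms of $\RR^n$, so it suffices to derive them from the BFPP of $X$ itself. The first lemma is \cite[Lemma 2.1]{El}.

\begin{lemma}\label{segment}
If $X$ has the BFPP and contains a nondegenerate open segment, then it contains the endpoints of this segment.
\end{lemma}

\begin{lemma}\label{chain}
The BFPP implies {\rm(A)}.
\end{lemma}

\begin{proof}
If (A) fails, there is $p\in E\sm X$ such that for every $x\in X$ the points $x$ and $p$ lie in different components of $E$, at least one of which is compact. As $E$ is locally compact, some compact relatively open subset of $E$ contains exactly one of $x$ and $p$. This subset has positive distance from the rest of $E$.

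Let $u(x)$ be the infimum of those $\e$ for which $x$ is joined to $p$ by a finite sequence in $E$ with steps at most $\e$. Then $0<u(x)\le|x-p|$ on $X$, and $u(x)\le\max\{u(y),|x-y|\}$. Hence $u(y)<u(x)$ implies $u(x)\le|x-y|$. For $t>0$ choose $a_t\in X$ with $|a_t-p|<t/4$. The map $f(x)=a_{u(x)}$ satisfies $\Lip f\le1/2$ and $|f(x)-p|<|x-p|$, so it is a contraction of $X$ without fixed points.
\end{proof}

\begin{lemma}\label{bump}
Let $\gamma:\RR\to\RR^n$, let $Q\su\RR\sm\{0\}$ be countable, let $D\su\RR^n$ be dense and let $\e>0$. There is $v:\RR\to\RR^n$ with $v(0)=0$, $\Lip v\le\e$ and $(\gamma+v)(Q)\su D$.
\end{lemma}

\begin{proof}
List $Q$ as $t_1,t_2,\dots$ and put $v(t)=\sum_j \dist(t,\{0,t_1,\dots,t_{j-1}\})\,v_j$. The vectors $v_j$, with $|v_j|\le2^{-j}\e$, are chosen successively so that $(\gamma+v)(t_j)\in D$.
\end{proof}

\begin{lemma}\label{nullball}
Suppose that $p\notin X$, that $X$ is dense in $B=B(p,r)$, and that $\{|x-p|:x\in X\cap B\}$ is Lebesgue null. Then $X$ does not have the BFPP.
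\end{lemma}

\begin{proof}
Choose compact sets $P_j\su(0,r/j)$ of positive measure that miss $\{|x-p|:x\in X\}$. Let $u(t)$ be the measure of $[0,t]\cap\bigcup_jP_j$. Then $u$ is $1$-Lipschitz, and it is locally constant on the open set $(0,\infty)\sm\bigcup_jP_j$. So $Q=\{u(|x-p|):x\in X\}$ is a countable subset of $(0,r]$.

Apply Lemma \ref{bump} with $\gamma(t)=p+te_1/4$, $D=X\cup B^c$ and $\e=1/4$. Since $(\gamma+v)([0,r])\su B$, the contraction $x\mapsto(\gamma+v)(u(|x-p|))$ of $\RR^n$ maps $X$ into $X$. Its only fixed point is $p$.
\end{proof}

\begin{corollary}\label{null}
Every Lebesgue null subset of $\RR$ with the BFPP is closed.
\end{corollary}

\begin{proof}
If $X$ is not closed, then $E$ contains a nondegenerate interval by Lemma \ref{chain}. Apply Lemma \ref{nullball} at an interior point of this interval that is not in $X$.
\end{proof}

\begin{theorem}\label{nec}
Every $X\su\RR^n$ with the BFPP satisfies the conditions of Theorem \ref{main}.
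\end{theorem}

\begin{proof}
Lemmas \ref{chain}, \ref{nullball} and \ref{segment} give (A), (B) and (D$_1$), respectively.

Suppose that $V$ violates (C$_1$), with $0\in V\sm X$, say. Lemma \ref{bump} gives $\varphi(t)=2t+v(t)$, with $v(0)=0$ and $\Lip v\le1/2$, that maps $V\sm X$ into $(V\sm X)\cup V^c$. Choose $a<0<b$ in $X$ with $[a,b]\cup\varphi([a,b])\su V$. Let $f(x)$ be the point of $[a,b]$ nearest to $\varphi^{-1}(x)$. Then $f$ is a contraction fixing $0$. If $f(x)\notin X$, then $a<f(x)<b$, so $x=\varphi(f(x))\notin X$. Thus $f(X)\su X$, which contradicts the BFPP.

Let $n\ge2$. If $V\sm X$ is countable and contains $p$, then some open segment starting at $p$ lies in $X$, contrary to Lemma \ref{segment}. This gives (C).

Finally let $U,V$ be as in (D). Take an open ball $B$ with $\ov B\su V$, centred at a point of $V\cap\partial U\su Z$. By (C) the set $B\cap Z$ is uncountable. There is $a\in B\cap U$ such that uncountably many rays from $a$ meet $B\cap Z$. Indeed, if one choice of $a$ fails, then some line contains uncountably many points of $B\cap Z$, and any $a$ off this line works.

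For a unit vector $e$ let $r(e)$ be the least $t>0$ with $a+te\in Z\cup\partial B$. The function $r$ is positive and lower semicontinuous. The segment $[a,a+r(e)e)$ lies in $U$, and its endpoint lies in $X$ by Lemma \ref{segment}. For an uncountable Borel set of directions this endpoint is in $\partial U$. Choose a Cantor set $P$ of such directions on which $r$ is continuous. The function equal to $r$ on $P$ and to $\min r$ elsewhere is upper semicontinuous, so Hahn's insertion theorem gives a continuous $\varphi$ between it and $r$. Then $T=\{a+te:|e|=1,\ 0\le t\le\varphi(e)\}$ is the required tame ball.
\end{proof}

\section{When some copy has it: the line}\label{s:line}

If $f(X)\su X$, then the part of $X^c$ in the range of $f$ is covered by $f(X^c)$. The idea of making such coverings impossible comes from \cite{El}, and Hausdorff measures were used for this purpose in \cite{Ba}. Here the set is prescribed, and only the homeomorphism is at our disposal.

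\begin{lemma}\label{cover}
Let $M\su\RR$ be a Borel set whose complement is uncountable in every open interval. Then $M$ has a copy $M'$ with the following property. If $I,J$ are disjoint compact intervals and $M'\cap J$ is uncountable, then no Lipschitz image of $M'\cap I$ contains $M'\cap J$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a countable set containing $\QQ$ and a dense subset of $M^*$. Let $J_1,J_2,\dots$ list the rational open intervals. Let $P_k\su[0,1]$ be the symmetric self-similar Cantor set of dimension $s_k=k/(k+1)$. Its Hausdorff content $\kappa_k=\cH^{s_k}_\infty(P_k)$ is positive.

We choose compact sets $S_k\su J_k\sm\Delta$ such that the convex hull of $S_k$ misses $S_1\cup\dots\cup S_{k-1}$, and non-atomic probability measures $\mu_k$ on $S_k$.

If $M\cap J_k$ is countable, take a subinterval of $J_k$ missing the earlier sets. Let $S_k$ be a Cantor subset of $M^c\sm\Delta$ in it, with any such measure, and put $G_k=\emptyset$.

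Otherwise $J_k$ contains a point of $M^*\cap\Delta$, and a small interval in $J_k$ around this point misses the earlier sets. Choose a Cantor set $G_k\su M\sm\Delta$ in that interval, and an increasing homeomorphism $G_k\to P_k$. In each bounded gap of $G_k$ choose a Cantor subset of $M^c\sm\Delta$, and put on it a non-atomic measure whose mass is the length of the corresponding gap of $P_k$. Let $S_k$ be the union of $G_k$ and these sets, and let $\mu_k$ be the sum of these measures. Then $M\cap S_k=G_k$, and the distribution function of $\mu_k$ maps $G_k$ onto $P_k$.

Choose $c_k\in(0,1)$ with $\sum_{j>k}\sqrt{c_j}<c_k\kappa_k/k$ for all $k$. Put $\mu=\sum c_k\mu_k$ and $h(x)=\mu((-\infty,x])$. Then $h$ is a homeomorphism of $\RR$ onto a bounded open interval.

Fix $k$ with $G_k\ne\emptyset$, and write $s=s_k$. Since $c_kP_k$ is a $1$-Lipschitz image of $h(G_k)$,
\begin{equation}\label{lower}
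\cH^s_\infty(h(M\cap J_k))\ge c_k\kappa_k .
\end{equation}
We claim that
\begin{equation}\label{upper}
\cH^s_\infty(h(M\sm J_k))<c_k\kappa_k/k .
\end{equation}
The set $M\sm J_k$ is covered by $G_1,\dots,G_{k-1}$ and the components $L$ of $\RR\sm(S_1\cup\dots\cup S_k)$. Each $S_j$ with $j>k$ lies in a single $L$. As $1/2\le s<1$, we get
\[
\sum_L\mu(L)^s\le\sum_{j>k}c_j^s<c_k\kappa_k/k .
\]
Now let $i<k$ and $G_i\neq\emptyset$. Cover $G_i$ by the $2^m$ intervals $L$ with endpoints in $G_i$ that correspond to the $m$th level intervals of $P_i$. Each $S_j$ with $j\ne i$ meets at most one of them, and it meets none if $m$ is large. Therefore $\sum_L\mu(L)^s\le\sum_L\mu_i(L)^s+o(1)$ as $m\to\infty$. The right side tends to $0$ because $s>s_i$. So $\cH^s_\infty(h(G_i))=0$, and (\ref{upper}) follows.

If $I,J$ are disjoint compact intervals and $M\cap J$ is uncountable, then $J_k\su J$ and $G_k\ne\emptyset$ for infinitely many $k$. By (\ref{lower}) and (\ref{upper}), for these $k$ no $k$-Lipschitz image of a subset of $h(M\cap I)$ contains $h(M\cap J)$. To finish, compose $h$ with a diffeomorphism of $h(\RR)$ onto $\RR$, which is bi-Lipschitz on compact intervals.
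\end{proof}

\begin{theorem}\label{line}
Every Borel set $X\su\RR$ satisfying {\rm(A), (B), (C$_1$)} and {\rm(D$_1$)} has a copy with the BFPP.
\end{theorem}

\begin{proof}
Put $W=\inte\partial X$ and $M=\partial X\sm(W\cap X)$. Note that $E\sm X\su M$. Every open interval meets the open set $\RR\sm\partial X$ or lies in $W$, so by (B) it contains uncountably many points of $M^c$. Passing to a copy of $X$, we may assume that $M$ itself has the property in Lemma \ref{cover}.

Suppose that a contraction of $X$ has no fixed point. It extends to a contraction $f$ of $E$, whose fixed point $p$ is not in $X$. Call a nondegenerate compact interval $L$ \emph{admissible} if $p\in L\su E$. Such intervals exist by (A). If $L$ is admissible then so is $f(L)$, since it contains $p$ and a point of $X$.

Let $L$ be admissible and $y\in\inte f(L)$, $y\ne p$. A sufficiently small compact interval $J\su f(L)$ around $y$ is disjoint from $f(J)$. There is a compact interval $I\su L$ with $f(I)=J$, and then
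\begin{equation}\label{IJ}
I\cap J=\emptyset,\qquad J\sm X\su f(I\sm X)\su f(M\cap I).
\end{equation}

Assume first that $f(L)$ meets $W$ for some admissible $L$. Then we can take $J\su W$. The set $M\cap J=J\sm X$ is uncountable by (C$_1$), so (\ref{IJ}) contradicts the property of $M$.

Otherwise there is an admissible $L$ such that both $L$ and $f(L)$ miss $W$. By (D$_1$) we can take $y\notin X$. Now $M$ coincides with $\partial X$ on $I\cup J$. Thus $f(M\cap I)$ is compact, and by (\ref{IJ}) it contains $\partial X\cap\inte J$. The latter set contains $y$. It has no isolated points, since such a point would lie outside $X$ and have a punctured neighbourhood in $X$, contrary to (D$_1$). Hence it is uncountable in some compact subinterval of $\inte J$, and we again have a contradiction.
\end{proof}

\begin{remark}
If $X$ and $X^c$ are uncountable in every interval, then $W=\RR$. The first case above then shows that the extension to $\RR$ of any Lipschitz self-map of our copy fixes every interior point of its range. In particular all strictly distance-decreasing self-maps are constant. So the conclusion of Balka's theorem holds for a copy of every such Borel set.
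\end{remark}

\section{When some copy has it: higher dimensions}\label{s:space}

In this section $n\ge2$. For suitable compact families of contractions we shall find small disjoint sets $F$ and $C$ such that every member of the family sends a point of $F$ into $C$. If we deform the space so that $F$ lies in $X$ and $C$ lies outside $X$, then no member preserves $X$.

The difficulty is that moving $X^c$ onto $C$ exposes new boundary points. Some points of $Z$ can always be reached by segments from $\inte X$, unless this set is empty, and by Lemma \ref{segment} they must all belong to $X$. Condition (D) will allow us to control where these points are.

A homeomorphism is \emph{supported in} a set if it is the identity outside a compact subset of that set. We use two standard facts about a connected open set $G\su\RR^n$. It remains connected when a compact totally disconnected set is removed. Also, any tuple of distinct points of $G$ is carried to any other such tuple of the same length by a homeomorphism supported in $G$.

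\medskip

We begin with cubes whose faces contain no rectifiable curves. (For related curves and Cantor sets that obstruct rectifiable paths, see \cite{Bu,LRST}.) For $x\in\RR^{n-1}$ put
\[
\omega(x)=\sum_{m\ge1}4^{-m}\cos\bigl(4^{m^2}x_{i(m)}\bigr),
\]
where $i(m)$ takes each of the values $1,\dots,n-1$ infinitely often.

If $\beta$ is a nonconstant Lipschitz curve in $\RR^{n-1}$, then $\omega\circ\beta$ is not Lipschitz. Indeed, choose $i$ and $t$ with $\beta_i'(t)\ne0$. For large $m$ with $i(m)=i$ there are two parameters within $O(4^{-m^2})$ of $t$ at which the $m$th cosine equals $1$ and $-1$. Between them the earlier terms change by $O(4^{-2m})$ in total, and the later ones by at most $\frac23\,4^{-m}$. So $\omega\circ\beta$ changes by at least $4^{-m}$.

Fix an orthonormal basis of $\RR^n$ with no vector orthogonal to $e_n$. A \emph{cell} is the image of a closed cube with edges parallel to this basis under the homeomorphism $(x,x_n)\mapsto(x,x_n+\omega(x))$. Each face of a cell lies in the graph of $\omega$ plus an affine function. Hence it is Lebesgue null and contains no nonconstant Lipschitz curve. A countable union of faces contains no such curve either, by the Baire Category Theorem applied to the arclength parametrisation.

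\begin{definition}
A \emph{dust} is a compact set that, for every $\e>0$, is covered by the interiors of finitely many pairwise disjoint cells of diameter less than $\e$. A Lipschitz map $f:\RR^n\to\RR^n$ \emph{links} a pair $(D,\Omega)$ of open sets if $f(D)\cap\Omega$ is uncountable.
\end{definition}

Dusts are totally disconnected. Closed subsets and finite disjoint unions of dusts are dusts.

A map links $(D,\Omega)$ if and only if it is nonconstant on some closed ball in $D$ that it maps into $\Omega$. So linking is an open condition in the topology of locally uniform convergence. Moreover, if all members of a compact family link $(D,\Omega)$, and $D_j\uparrow D$, $\Omega_j\uparrow\Omega$ are open, then they all link $(D_j,\Omega_j)$ for some $j$.

\begin{lemma}\label{remove}
Let $f$ link $(D,\Omega)$. Let $A\su D$ and $A'\su\Omega$ be relatively closed, each contained in a compact totally disconnected set or in a countable union of faces. Then $f$ links $(D\sm A,\Omega\sm A')$.
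\end{lemma}

\begin{proof}
The set $f(D)\cap\Omega$ contains a nonconstant Lipschitz curve. The part of this curve outside $A'$ is nonempty and relatively open, hence uncountable. So $f$ is nonconstant on an open ball $B\su D$ with $f(B)\su\Omega\sm A'$. If $f$ were locally constant on $B\sm A$, it would be constant on $B$: either $B\sm A$ is connected and dense in $B$, or the derivative of $f$ would vanish almost everywhere in $B$.
\end{proof}

\begin{lemma}\label{barrier}
Let $\cG$ be a compact family of contractions of $\RR^n$, all linking $(D,\Omega)$, and let $K$ be compact and totally disconnected. There are disjoint dusts $F\su D\sm K$ and $C\su\Omega\sm K$ such that $f(F)\cap C\ne\emptyset$ for every $f\in\cG$.
\end{lemma}

\begin{proof}
Assume first that $D\cap\Omega=\emptyset$. By Lemma \ref{remove}, all $f\in\cG$ link $(D_0,\Omega_0)=(D\sm K,\Omega\sm K)$. Suppose that they all link $(D_{j-1},\Omega_{j-1})$. Tile each of these open sets by countably many cells of diameter less than $1/j$. By Lemma \ref{remove} we may discard the faces. By compactness we may then keep only finitely many cells and shrink them slightly. Thus all $f\in\cG$ link a pair $(D_j,\Omega_j)$ with $\ov{D_j}\su D_{j-1}$ and $\ov{\Omega_j}\su\Omega_{j-1}$, where each of $D_j,\Omega_j$ is the union of the interiors of finitely many disjoint cells of diameter less than $1/j$. The compact sets $\ov{D_j}\cap f^{-1}(\ov{\Omega_j})$ are nonempty and decreasing. So $F=\bigcap\ov{D_j}$ and $C=\bigcap\ov{\Omega_j}$ are as required.

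In general, let $f\in\cG$. Removing its fixed point from $D$ by Lemma \ref{remove}, we find $x\in D\cap f^{-1}(\Omega)$ such that $f(x)\ne x$ and $f$ is not locally constant at $x$. Hence $f$ links a pair of disjoint balls lying in $D$ and $\Omega$, and so does every member of a compact neighbourhood of $f$ in $\cG$. Cover $\cG$ by finitely many such neighbourhoods. Apply the first case to them in turn, each time adding the dusts already obtained to $K$, and take unions.
\end{proof}

The second half of the next proof is the usual argument for matching tame Cantor sets.

\begin{lemma}\label{place}
There is $c=c(n)\ge1$ with the following property. Let $C$ be a dust, let $M$ be a Borel set, and let $\cV$ be a cover of $C$ by connected open sets of diameter at most $d$, each meeting $M^*$. Then there is a homeomorphism $\chi$ supported in $\bigcup\cV$ such that $C\su\chi(M)$ and $|\chi(x)-x|\le cd$ for all $x$.
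\end{lemma}

\begin{proof}
Cover $C$ by the interiors of disjoint cells $W_1,\dots,W_m$ with $W_i\su G_i\in\cV$. Choose $2m$ distinct points $y_i\in G_i\cap M^*$ and $w_i\in\inte W_i$. Let $\chi_i$ be supported in $G_i$, send $y_i$ to $w_i$, and fix the other $2m-2$ points.

Take an ordinary cubic grid of side $d$, and assign $i$ to a grid cube $Q$ containing $w_i$. Then $G_i$ lies in the interior of the concentric cube $3Q$. Colour the grid with $3^n$ colours so that the cubes $3Q$ of one colour do not overlap, and compose the $\chi_i$ colour by colour. The resulting homeomorphism $\chi_0$ sends each $y_i$ to $w_i$ and moves no point by more than $3^{n+1}\sqrt n\,d$. The set $\chi_0(M)$ contains a Cantor set $P$ that meets every $\inte W_i$.

Put $g_0=\mathrm{id}$ and $\cW_0=\{W_1,\dots,W_m\}$. Suppose that the interiors of the finitely many disjoint cells in $\cW_j$ cover $C$ and all meet $g_j(P)$. Choose a finite family $\cW_{j+1}$ of disjoint cells of diameter less than $2^{-j}$, lying in these interiors, whose own interiors cover $C$. Inside the cells of $\cW_j$, first move points of $g_j(P)$ to the centres of the new cells. Then expand very small neighbourhoods of the centres over the new cells. We obtain $g_{j+1}$ such that $g_{j+1}g_j^{-1}$ is supported in the interiors of the cells of $\cW_j$, and such that for $W\in\cW_{j+1}$ the set $g_{j+1}^{-1}(\inte W)$ meets $P$ and has diameter less than $2^{-j}$.

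Both $g_j$ and $g_j^{-1}$ converge uniformly, so $g=\lim g_j$ is a homeomorphism. It preserves each $W_i$ and is the identity elsewhere. Since $P$ is closed, $g^{-1}(C)\su P$. Take $\chi=g\chi_0$.
\end{proof}

Condition (D) will be used through the following objects. Let $\BB$ be the closed unit ball.

\begin{definition}
A \emph{dock} consists of an embedding $\psi:\BB\to\RR^n$ with $\psi(\BB\cap\{x_n\ge0\})\su X$, and a nonempty countable set $S\su Z\cap\Pi$ without isolated points. Here and below
\[
N=\psi(\inte\BB),\qquad H=\psi(\BB\cap\{x_n\le0\}),\qquad \Pi=\psi(\inte\BB\cap\{x_n=0\}).
\]
We denote the dock by $N$. A \emph{subdock at} $s\in S$ is obtained by restricting $\psi$ to a closed ball in $\inte\BB$ centred at $\psi^{-1}(s)$, rescaling, and intersecting $S$ with the new $N$.
\end{definition}

Note that $N$ is open, $N\sm H\su\inte X$ and $\ov\Pi\su X$. In the situation of (D), a chart at a condensation point of $T\cap\partial U$ gives a dock with $N\su V$ and $N\sm H\su U$.

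\begin{theorem}\label{space}
Let $n\ge2$. Every Borel set $X\su\RR^n$ satisfying {\rm(A), (B), (C)} and {\rm(D)} has a copy with the BFPP.
\end{theorem}

\begin{proof}
We may assume that $X\ne\RR^n$. By (B) and (C),
\[
\inte E\su X^*,\qquad (X^c)^*=Z .
\]
Call $X$, $X^c$, $E$ and $E^c$ the \emph{materials}. Let $\Delta_1$ be a countable set that contains a dense subset of $M^*$ for each material $M$. With $c$ from Lemma \ref{place}, put $\theta=1/(4c)$ and $b=14c+2$.

\medskip\noindent\textbf{Filling a dust.}
At each moment of the construction we have a homeomorphism $g$, a compact totally disconnected set $K$, and a countable set $\Delta\supset\Delta_1$ disjoint from $K$. The sets $K$ and $\Delta$ only grow, and $g$ is never changed on $K$.

Let $M$ be a material and let $C$ be a dust disjoint from $g(K)$. Suppose that $C$ is covered by connected open sets $G$ of diameter at most $d$, each meeting $g(M^*)$. The sets $G\sm g(K)$ are connected and still meet $g(M^*\cap\Delta)$. Apply Lemma \ref{place} to them and to $g(M\sm\Delta)$. Replace $g$ by $\chi g$, and add $(\chi g)^{-1}(C)$ to $K$. We call this \emph{filling $C$ with $M$}. It changes $g$ by at most $cd$, and from then on $C$ lies in the image of $M$.

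\medskip\noindent\textbf{The induction hypotheses.}
Let $h_k,K_k,\Delta_k$ be the values of $g,K,\Delta$ at the start of stage $k$. The map $h_k$ will be the identity outside a bounded set. We also have a number $\de_k>0$ and a finite family $\cD_k$ of docks, with the following properties.
\begin{itemize}
\item[(i)] The docks in $\cD_k$ have disjoint closures and diameters less than $2^{-k}$. Their sets $S$ lie in $\Delta_k$.
\item[(ii)] For each of these docks, $h_k(H)\su B(h_k(H\cap Z),\theta\de_k)$. Moreover, $\Pi$ is covered by finitely many open sets $G\su N$ such that $G$ meets $S$, $G\sm H$ is connected and $\diam h_k(G)<\de_k$.
\item[(iii)] If $|y-y'|\le b\de_k$, then $|h_k^{-1}(y)-h_k^{-1}(y')|\le3\cdot2^{-k}$.
\end{itemize}
Taking unions over $\cD_k$, define the closed sets
\[
Z_k=Z\cup\bigcup H,\qquad R_k=Z_k\sm\bigcup N .
\]
Thus $R_k$ consists of the points of $Z$ outside the docks and of the closed lower hemispheres $H\sm N$. We start with $h_1=\mathrm{id}$, $K_1=\emptyset$, $\cD_1=\emptyset$ and $\de_1=1/b$. We now describe stage $k$, writing $\de=\de_k$.

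\medskip\noindent\textbf{Step 1: joining the unbounded components.}
Choose $\eta>0$ so small that $30c^3\eta<\theta\de$, and that (ii) survives every change of $h_k$ by at most $30c^3\eta$ on the closures of the docks. Choose $r>2k$ such that $B(0,r-1)$ contains $B(0,k)$ and the $h_k$-images of $B(0,k)$, of $K_k$ and of the closures of the docks. Put $B=\ov{B(0,r)}$.

If $E$ has no unbounded component, let $\tilde h_k=h_k$ and $A=\tilde h_k(E)\cap B$.

Otherwise $E^*$ is unbounded. Compose $h_k$ with a homeomorphism supported outside $\ov{B(0,r-1)}$ that carries finitely many points of $h_k(E^*)$ onto a sufficiently fine net of $\partial B$. This gives $\tilde h_k$ with $\partial B\su B(\tilde h_k(E^*),\eta)$. In this case let $A=(\tilde h_k(E)\cap B)\cup\partial B$.

In both cases every nondegenerate continuum in $A$ lies in $B(\tilde h_k(E^*),\eta)$.

\medskip\noindent\textbf{Step 2: two families of contractions.}
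Put
\[
\rho_k(y)=\dist(y,\tilde h_k(Z_k)),\qquad Y=\{y:\dist(y,\tilde h_k(E^c))\le\eta\}.
\]
For a compact set $A_1$ and a closed set $A_2$, let $\cG(A_1,A_2)$ consist of the maps $f:\RR^n\to\RR^n$ with $\Lip f\le1/2$ and $|f(0)|\le k$ for which there is a continuum $\Gamma\su A_1$ with
\[
\diam f(\Gamma)\ge1/k\quad\text{and}\quad f(\Gamma)\cap A_2\ne\emptyset .
\]
This family is compact, by the Arzel\`a--Ascoli Theorem and the compactness of the space of subcontinua of $A_1$. Let
\[
\cG_1=\cG(A,Y),\qquad \cG_2=\cG\bigl(\ov{B\sm Y},\{\rho_k\le4\de\}\bigr).
\]
A nonempty relatively open subset of a nondegenerate continuum is uncountable. Hence the members of $\cG_1$ and of $\cG_2$ link, respectively, the pairs
\[
\bigl(B(\tilde h_k(E^*),\eta),\ B(\tilde h_k(E^c),2\eta)\bigr)
\quad\text{and}\quad
\bigl(\tilde h_k(\inte E),\ \{\rho_k<5\de\}\bigr).
\]
Two applications of Lemma \ref{barrier} give dusts $F_1,C_1,F_2,C_2$ in these four open sets, disjoint from each other and from $\tilde h_k(K_k)$, such that
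\begin{equation}\label{hit}
f(F_j)\cap C_j\ne\emptyset\qquad(f\in\cG_j,\ j=1,2).
\end{equation}
Fill $F_2$ with $X$, then $F_1$ with $E$, and then $C_1$ with $E^c$. For this use balls centred on these dusts, of radii $\eta$, $3c\eta$ and $10c^2\eta$, respectively. The resulting homeomorphism $g$ differs from $\tilde h_k$ by at most $28c^3\eta$. Hence $|g-\tilde h_k|<\de/4$, and (ii) holds for $g$.

\medskip\noindent\textbf{Step 3: filling $C_2$ with $X^c$.}
In this step $g$ and $K$ denote the values reached in Step 2. We have $C_2\su B(g(Z_k),6\de)$. As $C_2$ is compact and totally disconnected, it is the union of disjoint closed sets $C'$ and $C''$ with
\[
C'\cap g(Z_k)=\emptyset,\qquad C''\su B(g(Z_k),\theta\de).
\]
By (ii) there is a finite set $\Xi\su Z$ with $C''\su B(g(\Xi),2\theta\de)$.

For $w\in C'$ put $V_w=B(w,7\de)\sm g(K)$, and let $U_w$ be the component of $w$ in $V_w\cap g(\inte X)$. Equivalently, $U_w$ is obtained by removing $g(K)$ from the component of $w$ in $B(w,7\de)\cap g(\inte X)$.

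\smallskip
\emph{Claim. There is a dock $N_w$ with $g(N_w)\su V_w$ and $g(N_w\sm H_w)\su U_w$. If $\dist(w,g(R_k))\ge6\de$, it can be chosen as a subdock of a member of $\cD_k$.}
\smallskip

By (ii) the ball $B(w,7\de)$ meets $g(Z)$. So does $V_w$, because $\Delta\cap Z$ is dense in $Z$. The first assertion follows by applying (D) to $g^{-1}(V_w)$ and $g^{-1}(U_w)$.

For the second, let $u$ be a point of $g(Z_k)$ nearest to $w$. Since $|u-w|<6\de$, we have $u\notin g(R_k)$, so $u\in g(N\cap H)$ for some $N\in\cD_k$. The segment $[w,u)$ misses $g(Z_k)$, so $u\in g(\Pi)$. Take $G$ from (ii) with $u\in g(G)$. Then $[w,u)\cup g(G\sm H)$ is a connected subset of $B(w,7\de)\cap g(\inte X)$. As $S\cap K=\emptyset$, a small subdock at a point of $G\cap S$ has the required properties. This proves the Claim.

\smallskip
Cover $C'$ by $U_{w_1},\dots,U_{w_m}$. From the sets $S$ of the docks $N_{w_i}$ choose distinct points $s_i\notin\Xi$. Since the sets $U_{w_i}$ are connected and open, there are continua $L_1,\dots,L_m$ covering $C'$ such that
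\[
g(s_i)\in L_i\su U_{w_i}\cup\{g(s_i)\},
\]
and such that near $s_i$ the set $g^{-1}(L_i)$ is, in the chart of $N_{w_i}$, the vertical segment going up from $s_i$. In particular $L_i\cap g(Z)=\{g(s_i)\}$.

Let $\cD_{k+1}$ consist of one small subdock of $N_{w_i}$ at $s_i$ for each $i$. We require that their closures be pairwise disjoint and miss $\Xi\cup K$, that their diameters be less than $2^{-k-1}$, and that their $\tilde h_k$-images have diameters less than $\de/4$. If the subdocks are small enough, the $g$-images of their lower hemispheres miss all the $L_i$. Then
\[
L_i\cap g(R_{k+1})=\emptyset\qquad(i=1,\dots,m).
\]
Add the sets $S$ of the new docks to $\Delta$, obtaining $\Delta_{k+1}$. By the Claim, each $N\in\cD_{k+1}$ satisfies the following alternative:
\begin{equation}\label{heir}
\begin{gathered}
N\text{ is a subdock of a member of }\cD_k,\\
\text{or}\quad \tilde h_k(N)\su B(\tilde h_k(R_k),14\de_k).
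\end{gathered}
\end{equation}

Fill $C'$ with $X^c$, using for each $i$ the component of $V_{w_i}\sm g(R_{k+1})$ that contains $L_i$. This component contains $g(s_i)\in g(Z)$. The filling changes $g$ by at most $14c\de$, and does not change it on $R_{k+1}\supset\Xi$. So we can next fill $C''$ with $X^c$, using the balls $B(g(\xi),2\theta\de)$ with $\xi\in\Xi$. This causes a further change of at most $\de$.

Denote the resulting homeomorphism and compact set by $\tilde g$ and $K_{k+1}$. Since $K_{k+1}\sm K\su X^c$, the set $K_{k+1}$ misses $\ov\Pi$ for each new dock.

\medskip\noindent\textbf{Step 4: restoring the hypotheses.}
Choose $0<\de_{k+1}<\de_k/(2b+20)$ so small that $|y-y'|\le b\de_{k+1}$ implies $|\tilde g^{-1}(y)-\tilde g^{-1}(y')|\le2^{-k-1}$. We put $h_{k+1}=\tilde g\sigma$, where $\sigma$ is the identity outside the new docks and is defined in each $N\in\cD_{k+1}$ as follows.

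Cover $\Pi$ by finitely many sets $G'$ with $\diam\tilde g(G')<\de_{k+1}$, each of which is, in the chart, the intersection of $\inte\BB$ with an open ball centred on $\Pi$. As $S$ is infinite, a compactly supported isotopy of $\Pi$ carries a finite subset of $S$ onto the set of centres. (For $n=2$, match the points in their natural order.) Use the isotopy to extend this map to a homeomorphism $\sigma_1$ that preserves the last chart coordinate and is supported in a thin slab around $\Pi$ missing $K_{k+1}$.

The open set $O=(N\cap H)\sm(\Pi\cup K_{k+1})$ is connected, dense in $H$ and preserved by $\sigma_1$. It contains infinitely many points of $Z$, because $X^c$ accumulates at the points of $S$. Let $\sigma_2$ be supported in $O$ and carry finitely many points of $\sigma_1(O\cap Z)$ onto a set $P$ with $\tilde g(H)\su B(\tilde g(P),\theta\de_{k+1})$. Put $\sigma=\sigma_2\sigma_1$ in $N$.

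Now (i) holds for $k+1$, and so does (ii), with the sets $G=\sigma^{-1}(G')$. Since $\sigma$ moves points by less than $2^{-k-1}$, (iii) holds too. Furthermore $\sigma$ fixes $K_{k+1}\cup R_{k+1}$ pointwise. Adding up the changes in Steps 2--4, we get
\begin{equation}\label{move}
|h_{k+1}-\tilde h_k|\le b\de_k .
\end{equation}
For $x\in R_{k+1}$ we have $\rho_k(\tilde h_k(x))<\de/4$ and $|h_{k+1}(x)-\tilde h_k(x)|<\de/4+\de$. Hence
\begin{equation}\label{rim}
\rho_k(h_{k+1}(x))<2\de_k\qquad(x\in R_{k+1}).
\end{equation}
This completes stage $k$.

\medskip\noindent\textbf{The limit.}
On $B(0,k)$ we have $\tilde h_k=h_k$ and $\tilde h_k^{-1}=h_k^{-1}$. By (\ref{move}), the maps $h_k$ converge locally uniformly to a map $h$, and
\begin{equation}\label{limit}
|h-h_k|\le2b\de_k\quad\text{on }B(0,k).
\end{equation}
By (\ref{move}), (iii) and $b\de_k\le1$, we have $|h_{k+1}^{-1}-h_k^{-1}|\le3\cdot2^{-k}$ on $B(0,k-1)$. So the inverses also converge locally uniformly, and $h$ is a homeomorphism of $\RR^n$. The dusts of every stage satisfy
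\[
F_1\su h(E),\qquad C_1\cap h(E)=\emptyset,\qquad F_2\su h(X),\qquad C_2\cap h(X)=\emptyset .
\]

\medskip\noindent\textbf{The set $h(X)$ has the BFPP.}
Suppose not. By Kirszbraun's theorem \cite[2.10.43]{Fe} there is a contraction $f$ of $\RR^n$ that maps $h(X)$ into itself and whose fixed point is $p=h(z)$ with $z\in E\sm X$. Replacing $f$ by an iterate, we may assume that $\Lip f\le1/(2b)$. Clearly $f$ also maps $h(E)$ into itself. By (\ref{hit}), $f$ belongs to neither $\cG_1$ nor $\cG_2$ at any stage.

By (A) there is $x\in X$ such that $x$ and $z$ lie in the same bounded component of $E$, or both lie in unbounded components. Let $k$ be large. Then the set $A$ of stage $k$ contains a continuum $\Gamma$ through $h_k(x)$ and $h_k(z)$. In the bounded case this is the image of the component. In the unbounded case, the components of these two points in $\tilde h_k(E)\cap B$ both meet the sphere $\partial B\su A$.

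For $j=1,2$ we have $f^j(h_k(z))\to p$ and $f^j(h_k(x))\to f^j(h(x))$. The last point is in $h(X)$, so it differs from $p$. Thus for large $k$ both $f(\Gamma)$ and $f^2(\Gamma)$ have diameter at least $1/k$. Also $|f(0)|\le k$, so $f(B)\su B$.

Since $f\notin\cG_1$, the continuum $f(\Gamma)$ lies in $B\sm Y$. Since $f\notin\cG_2$, it follows that $\rho_k>4\de_k$ on $f^2(\Gamma)$. By (\ref{limit}), $|f^2(h_k(z))-p|\le\de_k$, and therefore
\[
\rho_k(p)>3\de_k .
\]
Together with (\ref{rim}) and (\ref{limit}), this gives
\[
\dist(h_{k+1}(z),h_{k+1}(R_{k+1}))\ge\de_k-2b\de_{k+1}>20\de_{k+1}.
\]
The homeomorphism applied in Step 1 of stage $k$ is the identity on $B(0,k)$. Hence for all large $k$
\[
\dist(\tilde h_k(z),\tilde h_k(R_k))\ge20\de_k .
\]
In particular $z\in Z\sm R_k$, so $z$ lies in a unique dock $N^k\in\cD_k$. The second alternative in (\ref{heir}) fails for $N^{k+1}$, so $N^{k+1}$ is a subdock of $N^k$. Thus from some index $k_0$ on the corresponding sets $\Pi^k$ decrease, and $\dist(z,\Pi^k)<2^{-k}$. It follows that $z\in\ov{\Pi^{k_0}}\su X$, a contradiction.
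\end{proof}

Theorems \ref{nec}, \ref{line} and \ref{space} together prove Theorem \ref{main}.

\section{Which strange sets occur}\label{s:ex}

\begin{corollary}
Each of the following sets has a copy with the BFPP.
\begin{itemize}
\item[\rm(a)] Every Borel set $X\su\RR^n$ such that $X$ and $X^c$ are uncountable in every ball.
\item[\rm(b)] For $n\ge2$, every nowhere dense Borel set with connected closure.
\item[\rm(c)] The set $\RR\sm Q$, where $Q$ is a countable dense subset of the set of bilateral accumulation points of a Cantor set.
\end{itemize}
Hence a countable non-closed subset of $\RR^n$ with the BFPP exists if and only if $n\ge2$, and a co-countable one exists if and only if $n=1$.
\end{corollary}

\begin{proof}
In (a) and (b) the interior is empty, so (D) or (D$_1$) holds trivially. In (c) the nondegenerate components are the closures of the gaps of the Cantor set. The other conditions are clear. For the last sentence use (b), (c), Corollary \ref{null} and the necessity of (C).
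\end{proof}

\begin{remark}
The word `Borel' cannot be deleted from Theorem \ref{main}. There is an uncountable set $N\su\RR$ that is null for every non-atomic $\sigma$-finite Borel measure (see \cite{Mi}). The dense set $X=N+\QQ$ has the same property, and it satisfies (A), (B), (C$_1$) and (D$_1$). But all its copies are Lebesgue null and non-closed. By Corollary \ref{null}, none of them has the BFPP.
\end{remark}

\begin{question}
Which bounded Borel subsets of $\RR^n$ have a copy on which every strictly distance-decreasing self-map has a fixed point?
\end{question}

\end{document}
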